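\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Orb}{\mathcal{O}}

\title{Stability transitions of NLS action ground-states\\ on general noncompact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agostinho, Correia and Tavares showed that, on the $\mathcal T$ and tadpole graphs and for powers $p$ close to $6$, action ground-states of the nonlinear Schr\"odinger equation change stability twice as the frequency grows. We extend this to noncompact graphs with finitely many edges, other than the half-line, whose ground-state level lies below that of the soliton at low and high frequencies. An unstable--stable--unstable transition always occurs for $p$ slightly above $6$. The opposite transition occurs for $p$ slightly below $6$, with an extra hypothesis needed only for graphs having exactly one half-line and a pendant. At $p=6$, stability at low and high frequencies is decided by the topology.

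The main tool is a Vakhitov--Kolokolov criterion that assumes neither uniqueness nor nondegeneracy. We also construct graphs with arbitrarily many transitions. On the two original graphs, we settle the exceptional frequency left open and give explicit ranges of $p$.
\end{abstract}

\section{Introduction}

Throughout, $\G$ is a connected metric graph with finitely many edges, at least one of which is a half-line. Vertices of degree two are disregarded, and a bounded edge ending at a vertex of degree one is called a \emph{pendant}. On $\G$ we study
\begin{equation}\label{NLS}\tag{NLS}
i\partial_tv+\partial_{xx}^2v+|v|^{p-2}v=0,\qquad p>2,
\end{equation}
with continuity and Kirchhoff conditions at the vertices. For $\lambda>0$, the function $e^{i\lambda t}u(x)$ is a solution exactly when $u$ is a critical point in $H^1(\G)=H^1(\G;\mathbb C)$ of the action
\[
S_\lambda(u)=\frac12\int_\G\big(|u'|^2+\lambda|u|^2\big)-\frac1p\int_\G|u|^p .
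\]
Nonzero critical points are called \emph{bound-states}, and $\|u\|_2^2$ is the \emph{mass} of $u$. By a \emph{ground-state} we mean a minimizer for
\[
d(\lambda)=d_p(\lambda):=\inf\{S_\lambda(u):\ u\neq0,\ S_\lambda'(u)u=0\}.
\]
When they exist, these are precisely the bound-states of least action, which is the notion used in \cite{ACT3}.

Let $\varphi$ be the even positive solution of $-\varphi''+\varphi=\varphi^{p-1}$ in $H^1(\R)$, let $2c_p$ be its action, and put $\beta=\frac{p+2}{2(p-2)}$. One always has $d(\lambda)\le2c_p\lambda^\beta$, and ground-states exist for all frequencies in the open set
\[
\Lambda_p:=\{\lambda>0:\ d_p(\lambda)<2c_p\lambda^\beta\}.
\]
They need not be unique. We write $\M_\lambda$ for the set of positive ground-states and $\Orb_\lambda=\{e^{i\vartheta}u:\vartheta\in\R,\ u\in\M_\lambda\}$ for the set of all of them.

\begin{definition}[Stability and stability transitions]
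A frequency $\lambda\in\Lambda_p$ is \emph{stable} if, for every $\varepsilon>0$, solutions starting close enough to $\Orb_\lambda$ in $H^1$ are global and remain within distance $\varepsilon$ of $\Orb_\lambda$. It is \emph{unstable} if, for some $\eta>0$, every ground-state is a limit of initial data whose solutions leave the $\eta$-neighborhood of $\Orb_\lambda$.

A \emph{USU-transition} consists of three nontrivial intervals $I_1<I_2<I_3$ of unstable, stable and unstable frequencies, respectively. \emph{SUS-transitions} are defined by exchanging the two words.
\end{definition}

At an unstable frequency, each ground-state is orbitally unstable in the usual sense. At a stable frequency with $\M_\lambda$ finite, each ground-state is orbitally stable, because distinct orbits lie at positive distance. For unique ground-states we thus recover the definition in \cite{ACT3}.

Stability transitions were discovered by Agostinho, Correia and Tavares \cite[Theorem 1.3]{ACT3} on two graphs: the $\mathcal T$-graph (two half-lines and a pendant at one vertex) and the tadpole (a half-line and a loop). They found a USU-transition for $p\in(6,6+\varepsilon)$ and an SUS-transition for $p\in(6-\varepsilon,6)$. They also described the case $p=6$ away from an exceptional frequency $\lambda^*$, building on \cite{NP} for the tadpole. Their proof verifies the spectral conditions of Grillakis, Shatah and Strauss \cite{GSS} by phase-plane computations. In \cite[Remark 1.8]{ACT3} they conjecture that transitions also occur on regular single-knot graphs, or even on generic graphs. The obstacles they name are nondegeneracy and the non-monotonicity of the mass at $p=6$.

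Two other works are close to ours. Dovetta \cite{Do}, extending \cite{ACT1}, used asymptotics of the problem at $p=6$ to show that the mass is not monotone on compact graphs and on several particular noncompact ones. He deduced non-uniqueness of normalized ground-states. Pierotti, Soave and Verzini \cite{PSV} constructed local energy minimizers at $p=6$ on a class of graphs with at least two half-lines. To our knowledge, stability transitions have been established only on the two graphs of \cite{ACT3}.

Our standing hypothesis asks for existence at both ends of the frequency range:
\begin{itemize}
\item[$(E)$] For each $p$ near $6$, the set $\Lambda_p$ contains all sufficiently small and all sufficiently large $\lambda$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\G\ne\R^+$ satisfy $(E)$. There is $\varepsilon>0$ such that the following hold.
\begin{enumerate}
\item For $p\in(6,6+\varepsilon)$, a USU-transition occurs.
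\item For $p\in(6-\varepsilon,6)$, an SUS-transition occurs under any one of these conditions:
\begin{enumerate}
\item $\G$ has no pendant;
\item $\G$ has at least two half-lines;
\item $\Lambda_6=(0,\infty)$ and, at $p=6$, ground-states of equal frequency have equal mass.
\end{enumerate}
\item For $p=6$:
\begin{enumerate}
\item small frequencies are stable if $\G$ has exactly one half-line, and unstable otherwise;
\item large frequencies are stable if $\G$ has a pendant, and unstable otherwise.
\end{enumerate}
\end{enumerate}
If $\G$ has exactly one half-line or has a pendant, the stable frequencies in items 1 and 3 can be taken with $\M_\lambda$ finite.
\end{theorem}

\begin{remark}
By Lemma \ref{lem:exist}, $(E)$ holds on every graph with exactly one half-line that contains a pendant or a loop attached at a vertex of degree three. The rest of the graph and all the lengths are arbitrary. It also holds on the $\mathcal T$-graph and on the signpost (a line joined to a loop by an edge). The equal-mass requirement in 2(c) is automatic if ground-states are unique up to phase and isometries; uniqueness is part of the definition of a transition in \cite{ACT3}.
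\end{remark}

The proof has three steps.
\begin{enumerate}
\item We show that, away from isolated frequencies, stability is decided by the sign of $d''$.
\item At $p=6$, we show that $d$ differs from a linear function by a term of constant sign that vanishes at $0$ and at $\infty$. This forces changes of convexity and replaces explicit computations.
\item As in \cite{ACT3}, we perturb in $p$ and use the behavior at low and high frequencies for $p\neq6$.
\end{enumerate}
The first step holds for every graph and every power.

\begin{theorem}\label{thm:VK}
Let $p>2$. There is a set $F\subset\Lambda_p$, locally finite in $\Lambda_p$ and finite if $p=6$, such that $d$ is $C^2$ and $\operatorname{sign}d''$ is constant on each component of $\Lambda_p\setminus F$. For $\lambda\in\Lambda_p\setminus F$, all ground-states have mass $2d'(\lambda)$, and
\[
d''(\lambda)>0\ \Longrightarrow\ \lambda\text{ is stable},\qquad d''(\lambda)<0\ \Longrightarrow\ \lambda\text{ is unstable}.
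\]
Moreover, given $p$ and the underlying combinatorial graph, for almost every choice of edge lengths $\M_\lambda$ is finite for all $\lambda\in\Lambda_p\setminus F$.
\end{theorem}

The number of transitions is not bounded over all graphs.

\begin{theorem}\label{thm:many}
For every $N$ there are $\varepsilon>0$ and a graph with $\Lambda_p=(0,\infty)$ for all $p$, with the following property. If $|p-6|<\varepsilon$, there are nontrivial intervals $I_1<\dots<I_N$ of alternately unstable and stable frequencies, and $\M_\lambda$ is finite on the stable ones.
\end{theorem}

Finally, we settle the frequency $\lambda^*$ of \cite[Remark 1.5]{ACT3} and make one of the two ranges of $p$ explicit on each graph.

\begin{theorem}\label{thm:explicit}
Let $u^\lambda$ be the positive ground-state on the $\mathcal T$-graph or the tadpole. For all $p>2$ and all $\lambda>0$, including $\lambda^*$, it is orbitally stable if $\partial_\lambda\|u^\lambda\|_2^2>0$ and unstable if $\partial_\lambda\|u^\lambda\|_2^2<0$. Moreover:
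\begin{enumerate}
\item on the $\mathcal T$-graph, $\lambda^*$ is unstable for $p\in[5,6]$, and an SUS-transition occurs for every $p\in[5,6)$;
\item on the tadpole, $\lambda^*$ is stable for $p\in[6,8]$, and a USU-transition occurs for every $p\in(6,8]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some cases of the conjecture remain open. We do not prove item 2 of Theorem \ref{thm:main} for graphs with exactly one half-line and a pendant when 2(c) fails. We also do not treat least-action bound-states at frequencies where $d(\lambda)$ is not attained. These occur, for instance, at low frequency on regular single-knot graphs with three or more half-lines \cite{ACT2}.
\end{remark}

Section \ref{sec:review} recalls the properties of $d$ that we need. Section \ref{sec:theory} develops the stability theory and proves Theorem \ref{thm:VK}. Section \ref{sec:asym} studies limits of ground-states. Theorems \ref{thm:main} and \ref{thm:many} are proved in Section \ref{sec:trans}, and Theorem \ref{thm:explicit} in Section \ref{sec:T}.

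\section{Review of known results on the ground-state level}\label{sec:review}

This section contains standard facts or variants of them; see \cite{AST1,AST2,DDGST,DST}. Put
\[
\kappa=\frac12-\frac1p,\qquad f(t)=\frac{t^2}2-\frac{t^p}p,\qquad N_\lambda(v)=\int_\G|v'|^2+\lambda|v|^2,\qquad\sigma(\lambda)=\inf_{v\ne0}\frac{N_\lambda(v)}{\|v\|_p^2}.
\]
Then $d=\kappa\sigma^{p/(p-2)}$, and every bound-state satisfies $S_\lambda(u)=\kappa N_\lambda(u)=\kappa\|u\|_p^p$. Also,
\begin{equation}\label{eq:sphere}
\kappa\|v\|_p^p=d(\lambda)\quad\Longrightarrow\quad S_\lambda(v)\ge d(\lambda),
\end{equation}
with equality only for ground-states. Up to a constant phase, ground-states are positive. By scaling,
\[
d(\lambda)=\lambda^\beta s(\ell),\qquad\ell=\sqrt\lambda,
\]
where $s(\ell)$ is the level at frequency $1$ on the dilated graph $\ell\G$. We write $\sigma_\R$ for the function $\sigma$ of the line. A \emph{star} consists of $k\geq1$ half-lines with a common vertex.

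We use the rearrangement inequalities of \cite[Proposition 3.1]{AST1}. The decreasing rearrangement of $v\ge0$ on $\R^+$ preserves Lebesgue norms and does not increase $\|v'\|_2$. It decreases $\|v'\|_2$ strictly unless almost every value of $v$ is taken once. If almost every value is taken at least twice, the symmetric rearrangement on $\R$ does not increase $\|v'\|_2$ either. In particular,
\begin{equation}\label{eq:star}
N_\lambda(v)\ge\sigma_\R(\lambda)\|v\|_p^2\quad\text{on every star with }k\ge2 ,
\end{equation}
so bound-states of frequency $1$ on such stars have action at least $2c_p$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] The level $d$ is continuous in $(p,\lambda)$ and strictly increasing in $\lambda$.
\item[(ii)] If $\lambda\in\Lambda_p$, $\kappa\|v_n\|_p^p\to d(\lambda)$ and $S_\lambda(v_n)\to d(\lambda)$, then a subsequence of $(v_n)$ converges in $H^1$ to a ground-state.
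\item[(iii)] One has $c_p\lambda^\beta\le d(\lambda)\le2c_p\lambda^\beta$. The first inequality is strict if $\G\neq\R^+$.
\item[(iv)] The one-sided derivatives of $d$ exist, and $d'_+(\lambda)\le\frac12\|u\|_2^2\le d'_-(\lambda)$ for $u\in\M_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The upper bound in (iii) follows by placing truncated solitons on a half-line, and the lower bound follows by rearrangement. On bounded subsets of $H^1$, the quantities $N_\lambda(v)$ and $\|v\|_p^p$ are equicontinuous in $(p,\lambda)$, so $d$ is continuous. The function $\sigma$ is an infimum of increasing affine functions and is unbounded. Hence it is concave and strictly increasing. Since $\sigma(\mu)\le N_\mu(u)/\|u\|_p^2$ with equality at $\mu=\lambda$, (iv) follows.

For (ii), normalize $\|v_n\|_p=1$, pass to a weak limit $v$, and put $t=\|v\|_p^p$. The remainder $w_n=v_n-v$ tends to zero locally uniformly. After an $o(1)$ correction, its restrictions to the half-lines vanish at the vertices, so $N_\lambda(w_n)\ge\sigma_\R\|w_n\|_p^2+o(1)$. The Brezis--Lieb lemma gives $\sigma\ge\sigma t^{2/p}+\sigma_\R(1-t)^{2/p}$. Since $\sigma<\sigma_\R$, we get $t=1$ and $N_\lambda(w_n)\to0$.

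Suppose finally that $d(\lambda)=c_p\lambda^\beta$. Then $\lambda\in\Lambda_p$, and any $u\in\M_\lambda$ rearranges to a half-soliton. So $u$ is constant on no interval and takes almost every value once. It is analytic on each edge. At a vertex of degree at least three it would therefore increase along two outgoing directions or decrease along two, which is impossible. Thus $\G$ is $\R$ or $\R^+$, and $\Lambda_p=\emptyset$ on $\R$.
\end{proof}

By (i) and (ii), the set $\{(\lambda,u):\lambda\in I,\ u\in\M_\lambda\}$ is compact for each compact $I\subset\Lambda_p$.

\begin{lemma}\label{lem:exist}
Let $p>2$.
\begin{enumerate}
\item[(i)] If $\G$ has exactly one half-line, then $s(\ell)\to c_p$ as $\ell\to0$.
\item[(ii)] If $\G$ has a pendant, then $s(\ell)=c_p+O(e^{-\gamma\ell})$ as $\ell\to\infty$, for some $\gamma>0$.
\item[(iii)] If $\G$ has a loop attached at a vertex of degree three, then $\Lambda_p$ contains all large $\lambda$.
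\item[(iv)] Suppose that, for some $x_0\in\G$, the number $n(r)$ of points at distance $r$ from $x_0$ is at most $2$ for a.e.\ $r$ and equals $1$ on some interval. Then $\Lambda_p=(0,\infty)$.
\end{enumerate}
The limits in (i) and (ii) are locally uniform in $p$.
\end{lemma}
\begin{proof}
We test the quotient defining $\sigma(1)$ on $\ell\G$. For (i), take $\varphi$ on the half-line and the constant $\varphi(0)$ elsewhere. For (ii), if the pendant has length $R$, take $\varphi(r)-\varphi(R)$ at distance $r\le R$ from its tip, and zero elsewhere.

For (iii), let the loop have length $2R$. Fix a compactly supported $g\in H^1(\R^+)$ with $g(0)=1$ and $N_1(g)<3/2$. Let $v=\varphi|_{[-R,R]}$ on the loop, $v=\varphi(R)g$ on the adjacent edge, and $v=0$ elsewhere. Since $\varphi'/\varphi\to-1$ at $+\infty$,
\[
N_1(v)\le N_1(\varphi)-\big(\tfrac12+o(1)\big)\varphi(R)^2,\qquad\|v\|_p^p=\|\varphi\|_p^p+O(\varphi(R)^p).
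\]
Hence $\sigma(1)<\sigma_\R(1)$ for large $R$.

For (iv), take $v=\varphi\big(\frac12\int_0^rn\big)$ at distance $r$ from $x_0$. It has the same $L^2$ and $L^p$ norms as $\varphi$ on $\R$, and $\|v'\|_2<\|\varphi'\|_2$.
\end{proof}

\section{Stability theory without spectral conditions}\label{sec:theory}

The Cauchy problem for \eqref{NLS} is locally well-posed in $H^1(\G)$ \cite[Propositions 2.2 and 2.3]{CFN}. Solutions are continuous in $H^1$ and $C^1$ in its dual, conserve the mass and every $S_\lambda$, and are global if they stay bounded in $H^1$.

\subsection{Sufficient conditions for stability and instability}

The first condition follows Shatah's argument \cite{Sh}.

\begin{proposition}\label{prop:stab}
If $d$ is $C^2$ near $\lambda\in\Lambda_p$ and $d''(\lambda)>0$, then $\lambda$ is stable.
\end{proposition}
\begin{proof}
Let $v_n$ be solutions with $\operatorname{dist}(v_n(0),\Orb_\lambda)\to0$. All ground-states have mass $2d'(\lambda)$ by Lemma \ref{lem:basic}(iv). So, for each small $h>0$,
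\[
S_{\lambda\pm h}(v_n(t))=S_{\lambda\pm h}(v_n(0))\longrightarrow d(\lambda)\pm hd'(\lambda)<d(\lambda\pm h).
\]
By \eqref{eq:sphere}, for large $n$ the continuous function $\kappa\|v_n(t)\|_p^p$ never equals $d(\lambda\pm h)$. It starts between these two values, so it remains between them. Hence $v_n$ is bounded in $H^1$ and global. As $h$ is arbitrary, $\kappa\|v_n(t_n)\|_p^p\to d(\lambda)$ for any times $t_n$. Lemma \ref{lem:basic}(ii) gives $\operatorname{dist}(v_n(t_n),\Orb_\lambda)\to0$.
\end{proof}

For a positive bound-state $u$ and real $\chi,\psi\in H^1(\G)$, put
\[
L_u[\chi,\psi]=S''_\lambda(u)[\chi,\psi]=\int_\G\chi'\psi'+\big(\lambda-(p-1)u^{p-2}\big)\chi\psi,\qquad L_u[\chi]=L_u[\chi,\chi].
\]
We call $u$ \emph{nondegenerate} if this form has trivial kernel. We say that $u$ has \emph{property $(N)$} if
\[
L_u[\chi]<0\quad\text{for some real }\chi\in H^1(\G)\text{ with }\int_\G u\chi=0.
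\]
The next proof adapts the Lyapunov method of \cite{SS,GR,Oh}. A partition of unity lets us treat the whole set $\Orb_\lambda$ at once.

\begin{proposition}\label{prop:inst}
If $\lambda\in\Lambda_p$ and every $u\in\M_\lambda$ has property $(N)$, then $\lambda$ is unstable.
\end{proposition}
\begin{proof}
We drop the subscript $\lambda$.

\smallskip\noindent\emph{Step 1. The negative cone.}
For $u\in\M$, let $\Gamma_u=\{\chi\text{ real}:L_u[\chi]<0,\ \int u^{p-1}\chi>0\}$. Write $\chi=tu+\psi$ with $\int u^{p-1}\psi=0$. Then
\[
L_u[\chi]=-(p-2)t^2\|u\|_p^p+L_u[\psi],
\]
and $L_u[\psi]\ge0$ by \eqref{eq:sphere}. Hence $\Gamma_u$ is a convex cone, and every $\chi$ with $L_u[\chi]<0$ lies in $\pm\Gamma_u$.

\smallskip\noindent\emph{Step 2. A Lyapunov functional.}
For any $u_j\in\M$, choose $\chi_j\in\Gamma_{u_j}$ with $\int u_j\chi_j=0$. For complex $v\ne0$, define
\[
a_j=\int vu_j,\quad b_j=\int v\chi_j,\quad A_j(v)=\operatorname{Im}(\bar a_jb_j),\quad B_jv=a_j\chi_j-b_ju_j,\quad\rho_j(v)=\frac{|a_j|^2}{\|v\|_2^2\|u_j\|_2^2}.
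\]
We have $B_ju_j\in\Gamma_{u_j}$, so $B_ju\in\Gamma_u$ for $u\in\M$ near $u_j$. On the compact set $\M$, the function $\rho_j$ equals $1$ only at $u_j$. So there is a smooth $h_j\ge0$ with $h_j(1)>0$ such that $B_ju\in\Gamma_u$ whenever $u\in\M$ and $h_j(\rho_j(u))>0$. Select finitely many $u_j$ for which $\sum_jh_j(\rho_j)>0$ on $\M$, and set
\[
A(v)=\sum_jh_j(\rho_j(v))A_j(v).
\]
Equation \eqref{NLS} reads $v_t=-i\nabla S(v)+i\lambda v$, where $\nabla S(v)=-v''+\lambda v-|v|^{p-2}v$. Along a solution, this gives
\[
\frac d{dt}A_j(v)=-S'(v)[B_jv],\qquad\frac d{dt}|a_j|^2=2S'(v)[ia_ju_j].
\]
Since the mass is conserved, $\frac d{dt}A(v)=-S'(v)[q(v)]$, where
\[
q(v)=\sum_j\Big(h_j(\rho_j)B_jv-\frac{2h_j'(\rho_j)A_j(v)}{\|v\|_2^2\|u_j\|_2^2}\,ia_ju_j\Big).
\]
The map $q$ is continuous into $H^1$ and commutes with constant phases. Each $A_j$ vanishes on real functions, so Step 1 gives $q(u)\in\Gamma_u$ for all $u\in\M$.

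\smallskip\noindent\emph{Step 3. Escape.}
By compactness of $\Orb$, we can choose first $\tau_0>0$ and then $\eta>0$ with the following property. If $\operatorname{dist}(v,\Orb)<\eta$, then $\tau\mapsto S(v+\tau q(v))$ is concave on $[-\tau_0,\tau_0]$, and
\[
\kappa\|v-\tau_0q(v)\|_p^p<d<\kappa\|v+\tau_0q(v)\|_p^p .
\]
So $\kappa\|v+\tau q(v)\|_p^p=d$ for some $|\tau|\le\tau_0$. By \eqref{eq:sphere} and concavity,
\[
d\le S(v+\tau q(v))\le S(v)+\tau_0\,|S'(v)[q(v)]|.
\]
Suppose a solution with $S(v(0))<d$ stays in the $\eta$-neighborhood of $\Orb$. Then it is global, and the continuous function $\frac d{dt}A(v)$ has modulus at least $(d-S(v(0)))/\tau_0$. This is impossible, because $A$ is bounded on that neighborhood. Finally, if $u\in\M$ and $L_u[\chi]<0$, then $S(u+\epsilon\chi)<d$ for all small $\epsilon\neq0$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $\lambda\mapsto u^\lambda\in\M_\lambda$ be a $C^1$ curve in $H^1$ on an open interval. Then $d$ is $C^2$ there and $d'=\frac12\|u^\lambda\|_2^2$. If $d''(\lambda)<0$, then $u^\lambda$ has property $(N)$.
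\end{lemma}
\begin{proof}
The first claim follows by differentiating $d(\lambda)=S_\lambda(u^\lambda)$. Put $u=u^\lambda$ and $w=\partial_\lambda u^\lambda$. Then $d''=\int uw$ and $L_u[w,\psi]=-\int u\psi$ for all $\psi$. With $t=\int uw/\int u^2$, the function $\chi=w-tu$ is orthogonal to $u$, and
$L_u[\chi]=d''(\lambda)-(p-2)t^2\|u\|_p^p$.
\end{proof}

\subsection{Piecewise regularity of the ground-states}

To apply Lemma \ref{lem:curve}, we need curves of ground-states through possibly degenerate ones. We obtain them from o-minimality. Here \emph{definable} refers to the structure $\R_{\rm an,exp}$, about which we use the following facts.
\begin{itemize}
\item Semialgebraic sets, the exponential, and restrictions of real-analytic functions to compact boxes are definable. Definability is preserved by Boolean operations, products and projections. Definable subsets of $\R$ are finite unions of points and intervals \cite{DM}.
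\item Definable sets and functions admit finite $C^2$ cell decompositions \cite[Section 4]{DM}. Each cell projects on the first axis to a point or to an open interval $J$. In the second case it is $C^2$-diffeomorphic to $J\times(0,1)^k$, $k\geq0$, by a map preserving the first coordinate.
\item If $g(x,t)$ is semialgebraic, then $x\mapsto\int g(x,t)\,dt$ is definable on the set where the integrand is integrable \cite{CLR}; see also \cite{CM}.
\end{itemize}

On each half-line $h$, a positive bound-state equals $\lambda^{1/(p-2)}\varphi(\sqrt\lambda x+y_h)$ for some $y_h\in\R$. Let $\xi(u)$ be the vector formed by the numbers $y_h$ and the Cauchy data of $u$ at one end of each bounded edge. Let $\Omega$ be the open set of pairs $(\lambda,\xi)$ for which these data produce a positive solution of the ODE on every edge. On $\Omega$, this edgewise solution is a $C^1$ function of $(\lambda,\xi)$ with values in $\bigoplus_eH^1(e)$. Its action and its values and derivatives at the vertices are real-analytic in $(\lambda,\xi)$.

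\begin{lemma}\label{lem:def}
Let $I$ be a compact interval in $\Lambda_p$, or let $p=6$ and $I=\Lambda_6$. Then $I$, the function $d|_I$ and the set $Z=\{(\lambda,\xi(u)):\lambda\in I,\ u\in\M_\lambda\}$ are definable.
\end{lemma}
\begin{proof}
Suppose first that $I$ is compact. By the equation, convergence of bound-states in $H^1$ implies convergence of their Cauchy data, so $Z$ is a compact subset of $\Omega$. Cover it by finitely many compact boxes in $\Omega$. The set $Y$ of points of these boxes that satisfy $\lambda\in I$ and the vertex conditions is definable, and so is the action on $Y$. Every point of $Y$ is a bound-state, and $Z\subset Y$. Hence $d(\lambda)$ is the minimum of the action on the fiber of $Y$ over $\lambda$, and $Z$ is the set of minimum points.

Now let $p=6$, so that $\beta=1$. Let $Y$ be the set of all $(\lambda,\xi(u))$ such that $u$ is a positive bound-state with $S_\lambda(u)\le2c_6\lambda$. Then $\Lambda_6$ is the set of $\lambda$ whose fiber contains a point of action less than $2c_6\lambda$. As before, it suffices to show that $Y$ and the action on $Y$ are definable.

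Rescale to frequency $1$. On a bounded edge, $u'^2=2f(u)-2C$ for a constant $C$. Either $u\equiv1$ there, or the critical points of $u$ divide the edge into monotone arcs. An arc between two critical points is half of a periodic orbit around $u=1$, along which $u<\varphi(0)$. On the part of that arc where $u\ge1$, the function $w=u-1$ solves $-w''=Kw$, with $K$ bounded by an absolute constant. By Sturm comparison, the length of this part is bounded below by an absolute constant. Since $\kappa\int u^6\le2c_6$, the number of arcs is bounded independently of $\lambda$.

An arc with end values $a<b$ has length and contribution to $\int u^6$ given by
\[
\int_a^b\frac{dt}{\sqrt{2f(t)-2C}}\qquad\text{and}\qquad\int_a^b\frac{t^6\,dt}{\sqrt{2f(t)-2C}} .
\]
Both integrands are semialgebraic, so both integrals are definable in $(a,b,C)$. The existence of such an arc, the matching of consecutive arcs, and the vertex conditions are semialgebraic conditions on the end values, the constants $C$ and the directions of monotonicity. On half-lines, $\varphi(y)=3^{1/4}(\cosh2y)^{-1/2}$ and $\int_y^\infty\varphi^6$ are definable. Thus $Y$ and the action are described by finitely many definable conditions, in a bounded number of auxiliary variables.
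\end{proof}

\subsection{The general criterion}

\begin{proof}[Proof of Theorem \ref{thm:VK}]
\emph{Step 1. The criterion.}
If $p=6$, take $I=\Lambda_6$. Otherwise, cover $\Lambda_p$ by a locally finite family of compact intervals $I$. Apply cell decomposition to $Z$ and $d|_I$, with $\lambda$ as first coordinate. After removing finitely many points from each $I$, we are left with open intervals $J$ on which $d$ is $C^2$ and $d''$ has constant sign, and over which $Z$ is a finite union of cells projecting onto $J$. Let $F$ be the set of removed points.

Every ground-state with frequency in $J$ lies on a $C^1$ curve of ground-states parametrized by $\lambda$. Lemma \ref{lem:curve} gives the formula for the mass, and also
\begin{equation}\label{eq:N}
\lambda\notin F,\quad d''(\lambda)<0\quad\Longrightarrow\quad\text{every }u\in\M_\lambda\text{ has property }(N).
\end{equation}
Propositions \ref{prop:stab} and \ref{prop:inst} now give the criterion. The decomposition also shows that $\M_\lambda$ is finite either for all $\lambda\in J$ or for none.

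\smallskip\noindent\emph{Step 2. Varying the lengths.}
Let $D(\mathbf l)$ be the level at frequency $1$, as a function of the lengths $\mathbf l=(l_e)$ of the bounded edges. Stretching functions edge by edge shows that $D$ is locally Lipschitz, hence differentiable almost everywhere. Let $\mathbf l$ be a point of differentiability and $u$ a positive ground-state. The stretched copies of $u$ give a smooth upper bound for $D$, with equality at $\mathbf l$. Differentiating it yields
\begin{equation}\label{eq:C}
\frac{\partial D}{\partial l_e}=\frac1{l_e}\int_e\Big(f(u)-\frac12u'^2\Big)=:C_e .
\end{equation}
The integrand is constant on $e$, so all positive ground-states share the same constants $C_e$. On half-lines, $C_e=0$.

\smallskip\noindent\emph{Step 3. Finiteness.}
Assume in addition that $D(\mathbf l)<2c_p$, and suppose there are infinitely many distinct positive ground-states $u_n$. The value at one vertex determines the outgoing derivatives there up to sign. By connectedness, it determines the ground-state up to finitely many choices. Passing to a subsequence, we may therefore assume that, at each vertex $\mathbf v$, the numbers $t_n=f(u_n(\mathbf v))$ are pairwise distinct and the outgoing derivatives have fixed signs $\epsilon_e=\pm1$. The Kirchhoff condition reads
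\[
\sum_{e\prec\mathbf v}\epsilon_e\sqrt{t_n-C_e}=0\quad\text{for all }n,
\]
where the sum runs over the edge ends at $\mathbf v$. An algebraic function with infinitely many zeros vanishes identically, and the functions $\sqrt{t-C}$ with distinct $C$ are linearly independent. So at each vertex, the ends with $C_e=0$ can be grouped in pairs with opposite outgoing derivatives.

Start from a half-line and follow these pairs. No edge is repeated, so the path ends on another half-line. Along this path $u_n$ is a positive solution in $H^1(\R)$, that is, a translate of $\varphi$. Its action is thus at least $2c_p$, a contradiction.

Finally, by Fubini's theorem in polar coordinates, for a.e.\ $\mathbf l$ the function $D$ is differentiable at $\sqrt\lambda\,\mathbf l$ for a.e.\ $\lambda$. The last observation of Step 1 completes the proof.
\end{proof}

\begin{corollary}\label{cor:concave}
If $d$ is not concave on an interval $I\subset\Lambda_p$, then $I$ contains a nontrivial interval of stable frequencies.
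\end{corollary}
\begin{proof}
Otherwise $d''\le0$ on $I\setminus F$. At points of $F$ we have $d'_+\le d'_-$ by Lemma \ref{lem:basic}(iv), so $d$ would be concave on $I$.
\end{proof}

\section{Asymptotic analysis of ground-states}\label{sec:asym}

Let $u_n$ be positive ground-states on graphs $\G_n$, with powers $p_n\to p>2$ and frequencies $\lambda_n$. We consider two situations.
\begin{itemize}
\item[$(A)$] $\lambda_n\to\lambda\in\Lambda_p(\G)$, and $\G_n$ is either $\G$ itself or $\G$ with a loop or pendant of length $o(1)$ attached at a fixed point.
\item[$(B)$] $\lambda_n=1$ and $\G_n=\ell_n\G$, where $\ell_n\to0$ or $\ell_n\to\infty$.
\end{itemize}
In case $(A)$, extending test functions by a constant and restricting them to $\G$ shows that the levels converge to $d_p(\lambda)$. In particular, $\lambda_n\in\Lambda_{p_n}(\G_n)$ for large $n$.

\begin{lemma}\label{lem:limit}
Along a subsequence, $u_n$ converges locally uniformly to a positive bound-state $U$ on a graph $\G_\infty$. In case $(A)$, $\G_\infty=\G$, $U\in\M_\lambda$ and $\int u_n^{p_n}\to\int U^p$. In case $(B)$, $\G_\infty$ is a star; if $\ell_n\to0$, it is either $\R$ or the star formed by the half-lines of $\G$. Moreover:
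\begin{enumerate}
\item[(i)] if $U$ has property $(N)$, so does $u_n$ for large $n$;
\item[(ii)] if $U$ is nondegenerate and $\int u_n^{p_n}\to\int U^p$, then $u_n$ is nondegenerate for large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions $u_n$ are bounded in $H^1$, hence in $L^\infty$. In case $(A)$, apply Lemma \ref{lem:basic}(ii) to $u_n|_\G$.

In case $(B)$, let $x_n$ be a maximum point of $u_n$. The equation and the Kirchhoff condition give $u_n(x_n)\ge1$. If the distance from $x_n$ to the vertices diverges, center at $x_n$ and take $\G_\infty=\R$. Otherwise, pass to a subsequence on which this distance is bounded. If $\ell_n\to\infty$, take the star at the vertex near $x_n$. If $\ell_n\to0$, take the star obtained by collapsing all bounded edges.

In every case, each bounded part of $\G_\infty$ is identified with a part of $\G_n$ for large $n$, up to a connected subgraph of length $o(1)$ inserted at one point. A compactly supported function on $\G_\infty$ is transplanted to $\G_n$ by making it constant on that subgraph. Conversely, a bounded sequence in $H^1(\G_n)$ has oscillation $o(1)$ on that subgraph. So it has a subsequence converging locally uniformly, and locally weakly in $H^1$, to an element of $H^1(\G_\infty)$. Testing the equation with transplanted functions shows that the limit $U$ of $u_n$ is a nonnegative solution. In case $(B)$ it is nonzero because $u_n(x_n)\geq1$, and hence it is positive.

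For (i), fix a compactly supported $\zeta$ with $\int U\zeta\neq0$. By density, and correcting by a multiple of $\zeta$, the function $\chi$ in $(N)$ can be taken with compact support. After transplanting, $\chi-t_n\zeta$ is orthogonal to $u_n$ for suitable $t_n\to0$, and $L_{u_n}[\chi-t_n\zeta]\to L_U[\chi]<0$.

For (ii), suppose that $\psi_n$ lies in the kernel of $L_{u_n}$, with $N_{\lambda_n}(\psi_n)=1$. A subsequence converges to an element $\psi$ of the kernel of $L_U$. Since $\int u_n^{p_n}\to\int U^p$, the integral of $u_n^{p_n}$ outside a large bounded part is uniformly small. By H\"older's inequality, we may pass to the limit in $1=(p_n-1)\int u_n^{p_n-2}\psi_n^2$. Thus $\psi\ne0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:super}
If $p>6$, all sufficiently small and all sufficiently large $\lambda\in\Lambda_p$ are unstable.
\end{proposition}
\begin{proof}
Property $(N)$ is invariant under scaling. By Lemma \ref{lem:limit}(i) and Proposition \ref{prop:inst}, it is enough to verify it for any positive bound-state $U$ on a star. Such a $U$ consists of portions of $\varphi$, so $U_\tau=\tau^{1/2}U(\tau\,\cdot)$ is a smooth curve in $H^1$ of constant mass. Hence $\chi=\partial_\tau U_\tau|_{\tau=1}$ is orthogonal to $U$. The first derivative of $S_1(U_\tau)$ vanishes at $\tau=1$, which gives $\|U'\|_2^2=\frac{p-2}{2p}\|U\|_p^p$. Therefore
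\[
L_U[\chi]=\partial_\tau^2S_1(U_\tau)\big|_{\tau=1}=\frac{(p-2)(6-p)}{4p}\|U\|_p^p<0.\qedhere
\]
\end{proof}

A nondegenerate ground-state is isolated by the inverse function theorem, since $L_u$ is a compact perturbation of $N_\lambda$. So $\M_\lambda$ is finite whenever $\lambda\in\Lambda_p$ and all its elements are nondegenerate.

\begin{proposition}\label{prop:nondeg}
If $\G$ has exactly one half-line, there is $\delta>0$ such that all positive ground-states with $|p-6|<\delta$ and $\lambda<\delta$ are nondegenerate. If $\G$ has a pendant, the same holds with $\lambda>1/\delta$.
\end{proposition}
\begin{proof}
Otherwise we obtain degenerate ground-states as in $(B)$, with $p_n\to6$. Their actions tend to $c_6$ by Lemma \ref{lem:exist}. By Fatou's lemma, the limit $U$ has action at most $c_6$. By \eqref{eq:star}, $\G_\infty=\R^+$, so $U=\varphi$ and $\int u_n^{p_n}\to\int U^6$.

Every $H^1$ solution of the linearized ODE on $\R^+$ has zero Wronskian with $\varphi'$, and is therefore a multiple of $\varphi'$. Since $\varphi''(0)\neq0$, the Neumann condition forces it to vanish. So $U$ is nondegenerate, contradicting Lemma \ref{lem:limit}(ii).
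\end{proof}

\begin{proposition}\label{prop:ends}
Let $p=6$, $c=c_6$ and $\G\neq\R^+$.
\begin{enumerate}
\item[(i)] As $\lambda\to0$, the ratio $d(\lambda)/\lambda$ tends to $c$ if $\G$ has exactly one half-line, and to $2c$ otherwise.
\item[(ii)] As $\lambda\to\infty$, $d(\lambda)-c\lambda\to0$ if $\G$ has a pendant, and $d(\lambda)-2c\lambda\to0$ otherwise.
\end{enumerate}
\end{proposition}
\begin{proof}
The first case of each item is contained in Lemma \ref{lem:exist}. For the second cases we may assume $\lambda\in\Lambda_6$, since $d=2c\lambda$ elsewhere.

If $\G$ has at least two half-lines and $\ell\to0$, the limit star in Lemma \ref{lem:limit} has $k\ge2$. Then \eqref{eq:star} and Fatou's lemma give $\liminf s(\ell)\ge2c$, which proves (i).

Now suppose that $\G$ has no pendant, and let $u$ be a positive ground-state of frequency $1$ on $\ell\G$. All bounds below are independent of large $\ell$. Since $N_1(u)$ is bounded, the set $\{u>1/2\}$ has bounded measure. Each component of this set with closure in the interior of an edge contains a local maximum, where $u\ge1$. That component contributes at least $\int|(u^2)'|\ge3/2$ to $N_1(u)$, so the number of such components is bounded.

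It follows that, for some $\gamma>0$, each bounded edge contains an interval of length $4\gamma\ell$ on which $u\le1/2$. There $u''\ge u/4$. By comparison, $u\le\eta:=e^{-\gamma\ell}$ at the midpoint of the interval.

The function $w=(u-\eta)_+$ vanishes at these midpoints. Cut the graph there and extend $w$ by zero. Since $\G$ has no vertex of degree one, we obtain functions on disjoint stars with $k\ge2$. Adding the inequalities \eqref{eq:star} and using the subadditivity of $t^{1/3}$,
\[
N_1(u)\ge N_1(w)\ge\sigma_\R(1)\|w\|_6^2\ge\sigma_\R(1)\big(\|u\|_6^6-6\eta\|u\|_5^5\big)^{1/3}.
\]
As $\|u\|_5$ is bounded above and $\|u\|_6$ is bounded below, $s(\ell)\ge2c-O(\eta)$. Hence $0\le2c\lambda-d(\lambda)=O(\ell^2e^{-\gamma\ell})$.
\end{proof}

\section{Stability transitions near $p=6$}\label{sec:trans}

We use two elementary facts. A positive concave function on $(0,a)$ cannot be $o(\lambda)$ as $\lambda\to0$. A positive concave function on $(b,\infty)$ cannot tend to $0$ at infinity.

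\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $c=c_6$ and put
\[
g_1(\lambda)=d_6(\lambda)-c\lambda,\qquad g_2(\lambda)=2c\lambda-d_6(\lambda).
\]
By Lemma \ref{lem:basic}(iii), $g_1>0$ everywhere, while $g_2\ge0$ and $\Lambda_6=\{g_2>0\}$.

\smallskip\noindent\emph{Step 1. Proof of item 3.}
By $(E)$ and Theorem \ref{thm:VK}, there are intervals $(0,a)$ and $(b,\infty)$ in $\Lambda_6\setminus F$, on each of which $d_6''$ has constant sign. We apply Proposition \ref{prop:ends}.

If $\G$ has exactly one half-line, then $g_1=o(\lambda)$ at $0$. So $g_1$ is not concave on $(0,a)$, and $d_6''>0$ there. Otherwise the same argument applies to $g_2$ and gives $d_6''<0$.

If $\G$ has a pendant, then $g_1\to0$ at infinity, so $d_6''>0$ on $(b,\infty)$. Otherwise $g_2\to0$, and $d_6''<0$ there. Theorem \ref{thm:VK} gives item 3, and Proposition \ref{prop:nondeg} gives finiteness in the stable cases.

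\smallskip\noindent\emph{Step 2. Proof of item 1.}
We first find a compact interval $I\subset\Lambda_6$ on which $d_6$ is not concave. If $\G$ has exactly one half-line or has a pendant, Step 1 provides one, which we choose inside the range of Proposition \ref{prop:nondeg}. In the remaining case, $g_2$ tends to zero at $0$ and at $\infty$. It is thus positive on each component of $\Lambda_6$ and tends to zero at both ends of that component. So it is not convex there, and $I$ exists in this case too.

By continuity in $p$, there is $\varepsilon>0$ such that $I\subset\Lambda_p$ and $d_p$ is not concave on $I$ whenever $|p-6|<\varepsilon$. By Corollary \ref{cor:concave}, $I$ contains an interval of stable frequencies. For $p\in(6,6+\varepsilon)$, hypothesis $(E)$ and Proposition \ref{prop:super} provide unstable intervals on both sides of $I$.

\smallskip\noindent\emph{Step 3. Proof of item 2.}
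We claim that $d_6''(\lambda_0)<0$ for some $\lambda_0\in\Lambda_6\setminus F$. Under 2(a) or 2(b), this was shown in Step 1. Otherwise $\G$ has exactly one half-line and a pendant, and 2(c) holds. The common mass of the ground-states is then continuous in $\lambda$, by compactness, so $d_6\in C^1(0,\infty)$. The positive function $g_1$ tends to zero at $0$ and at $\infty$, so it is not convex. As it is $C^1$ and piecewise $C^2$, the claim follows.

By \eqref{eq:N}, all positive ground-states at $(6,\lambda_0)$ have property $(N)$. By Lemma \ref{lem:limit}(i), the same is true for all $(p,\lambda)$ near $(6,\lambda_0)$. These frequencies are unstable by Proposition \ref{prop:inst}.

For $p<6$ we have $\beta>1$. By Lemma \ref{lem:basic}(iii), $d_p$ is then $o(\lambda)$ at $0$ and superlinear at infinity. So it is not concave on any interval $(0,a)$ or $(b,\infty)$. By $(E)$ and Corollary \ref{cor:concave}, there are stable intervals arbitrarily close to $0$ and to $\infty$.
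\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $\G_1$ be a tadpole. For odd $j$, obtain $\G_{j+1}$ from $\G_j$ by attaching a short pendant at the midpoint of the last loop. For even $j$, attach a short loop at the tip of the last pendant. Lemma \ref{lem:exist}(iv) applies to every $\G_j$, with $x_0$ the last tip or the midpoint of the last loop. Hence $\Lambda_p=(0,\infty)$ for all $p$. Also, $\G_j$ has a pendant if and only if $j$ is even.

We choose the lengths inductively, together with nontrivial compact intervals $J_1<\dots<J_j$, so that on $\G_j$ and for $p=6$:
\begin{itemize}
\item for odd $i$, all positive ground-states with frequency in $J_i$ have property $(N)$;
\item for even $i$, $d$ is not concave on $J_i$, and all positive ground-states with frequency in $J_i$ are nondegenerate.
\end{itemize}
By Lemma \ref{lem:limit} in case $(A)$, the convergence of the levels and the compactness of $J_i$, these properties survive a sufficiently short attachment. They also survive a sufficiently small change of $p$.

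Once $\G_j$ is fixed, Step 1 above shows that $d_6''$ has the sign of $(-1)^j$ at all large frequencies. So \eqref{eq:N} for odd $j$, and Proposition \ref{prop:nondeg} for even $j$, provide $J_j$ to the right of the previous intervals. Now apply Proposition \ref{prop:inst} and Corollary \ref{cor:concave} on $\G_N$.
\end{proof}

\section{The $\mathcal T$ and tadpole graphs}\label{sec:T}

Normalize the pendant to have length $1$ and the loop to have length $2$. Put $(n,\theta)=(1,2)$ for the $\mathcal T$-graph and $(n,\theta)=(2,\frac12)$ for the tadpole. In both cases $\Lambda_p=(0,\infty)$, by Lemma \ref{lem:exist}(iv).

We recall the following from \cite[Theorems 3.1 and 3.2, Lemmas 3.5 and 4.2]{ACT3}. The positive ground-state $u^\lambda$ is unique and is $C^1$ in $\lambda$. After rescaling to frequency $1$, it is a decreasing tail of $\varphi$ on each of the $n\theta$ half-lines. On the pendant, or on each half of the loop, it is increasing and satisfies
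\[
u(0)=z,\qquad u'(0)=\theta\sqrt{2f(z)},\qquad u'(\ell)=0.
\]
The map $\ell\mapsto z$ is a decreasing $C^1$ bijection from $(0,\infty)$ onto $(0,\varphi(0))$. The exceptional frequency $\lambda^*$ is the one at which $z=1$.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The first assertion follows from Lemma \ref{lem:curve} and Propositions \ref{prop:stab} and \ref{prop:inst}.

\smallskip\noindent\emph{Step 1. A formula at $\lambda^*$.}
Put $m=4/(p-2)$, so that $d=\ell^{m+1}s(\ell)$. Since $2d'$ is the mass, the rescaled ground-state has mass $Q=(m+1)s+\ell s'$. Differentiating once more, $d''$ has the sign of
\[
V=(m-1)Q+(m+2)\ell s'+\ell^2s''.
\]
By \eqref{eq:C}, $s'=n(1-\theta^2)f(z)$. At $z=1$ we have $f'(1)=0$ and $(m+2)f(1)=1$. Hence $s''=0$ and
\[
V=(m-1)Q+n(1-\theta^2)\ell\qquad\text{at }\lambda=\lambda^*.
\]
Let $M=u(\ell)$. As $u\ge1$ on $[0,\ell]$, it is concave there, and so $M-1\le\theta\sqrt{2\kappa}\,\ell$. The mass of each tail is
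\[
\int_0^1\frac{t\,dt}{\sqrt{1-\frac2pt^{p-2}}}\le\frac1{2\sqrt{2\kappa}}\le\frac{\theta\ell}{2(M-1)} .
\]
Consequently,
\[
0<Q\le n\ell\,W(M),\qquad W(t):=t^2+\frac{\theta^2}{2(t-1)}.
\]
Since $f(M)=(1-\theta^2)f(1)$, the number $M$ is the root in $(1,\infty)$ of
\[
h_p(t)=2t^p-pt^2+(1-\theta^2)(p-2).
\]
This function is increasing in $t>1$ and convex in $p$.

\smallskip\noindent\emph{Step 2. The $\mathcal T$-graph, $5\le p\le6$.}
We have $h_5(3/2)<-5$, $h_6(3/2)<-2$ and $h_p(2)=2^{p+1}-7p+6>0$. So $3/2<M<2$ and $W(M)<8$. Since $0\le m-1\le1/3$, we get $V\le(8/3-3)\ell<0$. Thus $\lambda^*$ and all nearby frequencies are unstable. For $p<6$, the last paragraph of the proof of Theorem \ref{thm:main} gives stable intervals on both sides.

\smallskip\noindent\emph{Step 3. The tadpole, $6\le p\le8$.}
We have $h_6(8/7)<-0.3$, $h_8(8/7)<-0.1$ and $h_6(6/5)>0.3$. Moreover, $\partial_ph_p(6/5)=2(6/5)^p\log(6/5)-0.69>0$ for $p\geq6$. So $8/7<M<6/5$. The convex function $W$ is less than $2.2$ at both endpoints, and hence $W(M)<2.2$. Since $0\le1-m\le1/3$, we get $V\ge2\ell\,(3/4-2.2/3)>0$. Thus $\lambda^*$ and all nearby frequencies are stable. For $p>6$, Proposition \ref{prop:super} gives unstable intervals on both sides.
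\end{proof}

\end{document}
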